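# Minimax Estimation of the $L_1$ Distance to Second Order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study estimation of the $L_1$ distance between two distributions on $S$ symbols from samples of sizes $n$ and $m$. Jiao, Han and Weissman determined the order of the minimax squared error when $m=n$ and $\ln n\lesssim\ln S$. We determine its leading constant and its second-order term. If $S\to\infty$ and $n\wedge m\gg S\ln^4S$, the minimax risk is
$$\beta^2\Big(\frac1n+\frac1m\Big)\frac{S}{\ln S+c_*+o(1)},\qquad c_*=\ln3-4\sqrt2\arctan\frac1{\sqrt2}=-2.383\ldots,$$
where $\beta$ is the Bernstein constant. A similar formula holds for a large class of known reference distributions $Q$, with $\ln S$ replaced by the entropy of the normalized square root of $Q$. For two unknown distributions and arbitrary sample sizes, we determine the risk up to a factor $1+O(\ln\ln S/\ln S)$.

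## I. Introduction

### A. Problem formulation

The $L_1$ distance determines the Bayes error of a balanced classification problem, so estimating it amounts to estimating how well two classes can be separated. Let $\mathcal M_S$ be the set of distributions on $S$ symbols. Given independent i.i.d. samples of size $n$ from $P$ and size $m$ from $Q$, define
$$R(S,n,m)=\inf_{\hat L}\sup_{P,Q\in\mathcal M_S}\mathbb E\big(\hat L-\|P-Q\|_1\big)^2 .$$
When $Q$ is known, the supremum is over $P$ alone and we write $R(Q,n)$. We set $m=\infty$ in that case.

Valiant and Valiant [1] showed that constant accuracy takes order $S/\ln S$ samples. Jiao, Han and Weissman [2] proved that
$$R(S,n,n)\asymp\sup_QR(Q,n)\asymp\frac{S}{n\ln n}\qquad\text{if } n\gtrsim\frac S{\ln S},\quad \ln n\lesssim\ln S .$$
They also found the order of $R(Q,n)$ under conditions linking $n$ to $Q$. Later work includes competitive guarantees against the plug-in estimator [3] and a duality theory that characterizes such risks up to constant factors [4]. None of these results identifies the leading constant.

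### B. Approximation-based method

The standard approach replaces a nonsmooth functional by a polynomial, estimates the polynomial without bias, and proves optimality by matching moments [5]–[8]. For the $\ell_1$ norm of bounded normal means, Cai and Low [6] obtained a sharp constant in this way. It involves
$$\beta=\inf\Big\{\sup_{x\in\mathbb R}\big||x|-H(x)\big| : H\text{ entire of exponential type}\le1\Big\}=0.280169\ldots$$
This definition is equivalent to the polynomial one; see [9], and [10] for the value.

We use entire functions instead of polynomials. A sharp frequency cutoff gives the first-order answer, as in supersmooth deconvolution [11]. At second order, both the amplitude and the phase of the approximation error must be modulated, and the best modulation solves an extremal problem on a strip. Our use of duality and complex analysis is in the spirit of Polyanskiy and Wu [4].

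Our contributions are the following.

1. For known $Q$ with $\sum_i\sqrt{q_i}\gtrsim\sqrt S$ and $n\gg S\ln^5S$, we find the risk to second order (Theorem 1).
2. For unknown $Q$, and for the worst known $Q$, we prove the formula in the abstract (Theorem 2). The sample sizes have no upper limit and their ratio is arbitrary.
3. For unknown $Q$ and all sample sizes, we find the exact first-order risk with a uniform remainder (Theorem 3).

Sections II and III treat known and unknown $Q$, and Section IV compares the results with other approaches. Appendix A states auxiliary lemmas. Appendices B, C and D prove the theorems, the main lemmas and the auxiliary lemmas.

*Notation.* Throughout,
$$T=\ln S,\qquad \sigma^2=\frac1n+\frac1m,\qquad \operatorname{sinc}z=\frac{\sin z}z .$$
We write $a\gg b$ for $a/b\to\infty$, and $\langle r\rangle=S^{-1}\sum_ir_i$. An analytic function is called real if it is real at real arguments. In Theorems 1 and 2 and their lemmas, constants $C,c$ may depend on a fixed $\epsilon>0$ and on the constant $c_0$ of Theorem 1, but those in $O(\epsilon)$ are absolute. All other constants are absolute.

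Estimators are built in the Poisson model, where the counts $X_i\sim\mathsf{Poi}(np_i)$ and $Y_i\sim\mathsf{Poi}(mq_i)$ are independent, and final outputs are clipped to $[0,2]$. By Chebyshev's inequality, Poisson samples of mean sizes $(1-\delta)n$ and $(1-\delta)m$ can be drawn from the given samples at a cost of at most $4\sigma^2/\delta^2$ in risk.

## II. Divergence Estimation with Known $Q$

The lemmas of this section hold for both finite and infinite $m$, and are used again in Section III.

### A. Construction of the optimal estimator

The variance of an unbiased Poisson estimator is exactly a Gaussian integral, namely a Bargmann–Fock norm.

**Lemma 1.** *For real entire $g$, define $\hat g$ by*
$$e^{np+mq}g(p,q)=\sum_{j,k}\hat g(j,k)\frac{(np)^j(mq)^k}{j!\,k!},$$
*omitting the second count if $q$ is known. Then $\hat g(X,Y)$ is unbiased for $g(p,q)$. For real $c$ and independent standard complex Gaussians $Z_1,Z_2$,*
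$$\mathbb E(\hat g-c)^2=\mathbb E\big|g\big(p+Z_1\sqrt{p/n},\,q+Z_2\sqrt{q/m}\big)-c\big|^2$$
*whenever the right side is finite.*

In particular, let $g=sf(\theta)$ with $\theta=(p-q)/s$ and $p/n+q/m\le s^2$. Then $\mathsf{Var}(\hat g)\le s^2V_f(\theta)$, where
$$V_f(\theta)=\sum_{k\ge1}\frac{f^{(k)}(\theta)^2}{k!}=\min_c\frac1\pi\int_{\mathbb C}|f(\theta+z)-c|^2e^{-|z|^2}\,d^2z. \tag{1}$$

Fix a small $\epsilon>0$ and put
$$\Delta(t)=\frac{\beta}{\sqrt{t+c_*-\epsilon}},\qquad\delta=\frac\epsilon T .$$
The next lemma gives approximations of $|\theta|$ whose variance is small exactly where their bias is largest.

**Lemma 2.** *There is a function $W:\mathbb R\to[1/2,1]$ with bounded second derivative such that the following holds. For $\kappa\in\{0,2\}$ and all large $t$, some real entire $f=f_{t,\kappa}$ satisfies, for all real $\theta$ and $a=W(\theta/\sqrt t)$,*
$$\big|f(\theta)-|\theta|\big|\le\Delta(t-\kappa)\,a,\qquad V_f(\theta)\le\Delta(t-\kappa)^2e^{t-\kappa}\big(2(1-a)+Ct^{-2}\big).$$

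**Estimator Construction 1.** For a set of symbols, suppose we are given numbers $s_i>0$, $t_i\in[T/4,2T]$ and $B$ with
$$\frac{p_i}n+\frac{q_i}m\le s_i^2,\qquad\sum_is_i\Delta(t_i)\le B,\qquad s_i\Delta(t_i)e^{t_i}\le B. \tag{2}$$
Put $\theta_i=(p_i-q_i)/s_i$ and $v_i=s_i\Delta(t_i)/B$. Let $\xi$ have density proportional to $\operatorname{sinc}^6(x/12)$, and put $\tilde W(w)=\mathbb EW(w+T^{-2/5}\xi)$.

1. For $\kappa=0,2$, let $\hat L_\kappa$ be the unbiased estimator of $\sum_is_if_{t_i,\kappa}(\theta_i)$.
2. From independent samples of mean sizes $\delta n,\delta m$, form the unbiased estimator $\hat\zeta$ of $1-\sum_iv_i\tilde W(\theta_i/\sqrt{t_i})$.
3. Output $\hat L_0$ if $\hat\zeta\le T^{-2/3}$, and $\hat L_2$ otherwise.

**Lemma 3.** *Under (2), Construction 1 estimates $\sum_i|p_i-q_i|$ with mean squared error at most $B^2(1+CT^{-4/3})$.*

### B. Minimax lower bound

Fix $q>0$ and put $s=\sigma\sqrt q$ and $\alpha=1/(n\sigma^2)$. Let $\mathbb P_\theta$ be the law of the counts of a symbol with probabilities
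$$\big(q+\alpha s\theta,\ q-(1-\alpha)s\theta\big). \tag{3}$$
If $Q$ is known, then $\alpha=1$ and only the first probability moves. For a signed measure $\nu$, write $\mathbb P_\nu=\int\mathbb P_\theta\,d\nu$.

**Lemma 4.** *If $t$ and $q/(\sigma^2t^3)$ are large enough, there is an even signed measure $\nu$ on $[-2t^{3/2},2t^{3/2}]$ with $\nu(\mathbb R)=0$, $|\nu|(\mathbb R)=1$, and*
$$\int|\theta|\,d\nu\ge\frac\beta{\sqrt t}\Big(1+\frac{1-c_*-4\epsilon}{2t}\Big),\qquad\sum_k\frac{\mathbb P_\nu(k)^2}{\mathbb P_{|\nu|}(k)}\le(1+\epsilon)\frac{e^{-t}}t .$$

The priors $|\nu|\pm\nu$ give a lower bound matching Construction 1. Define
$$\Sigma_Q=\sum_i\sqrt{q_i},\qquad\mathsf H_Q=\sum_i\frac{\sqrt{q_i}}{\Sigma_Q}\ln\frac{\Sigma_Q}{\sqrt{q_i}} .$$

**Theorem 1.** *Let $S\to\infty$ and $n\gg S\ln^5S$, and suppose $\Sigma_Q\ge c_0\sqrt S$ for a fixed $c_0>0$. Then*
$$R(Q,n)=\frac{\beta^2\,\Sigma_Q^2}{n\,\big(\mathsf H_Q+c_*+o(1)\big)} .$$

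The hypothesis on $Q$ holds, for example, for every Zipf law with a fixed exponent in $[0,1)$.

## III. Divergence Estimation with Unknown $Q$

### A. The risk to second order

Construction 1 needs only upper bounds on the variances $p_i/n+q_i/m$, and a small pilot sample supplies them.

**Theorem 2.** *If $S\to\infty$ and $n\wedge m\gg S\ln^4S$, then*
$$R(S,n,m)=\beta^2\Big(\frac1n+\frac1m\Big)\frac S{\ln S+c_*+o(1)} .$$
*With $m=\infty$, the same formula gives both $\sup_QR(Q,n)$ and the risk for known uniform $Q$.*

### B. Arbitrary sample sizes

When $n\wedge m$ is of order $S/\ln S$, the boundary of the quadrant and the constraints on total mass enter the first-order analysis. Let $\mathcal E(a,b)$ be the space of real entire functions on $\mathbb C^2$ with
$$\limsup_{|p|+|q|\to\infty}\frac{\ln|g(p,q)|}{\sqrt{a|p|+b|q|}}\le2 .$$
Let $D(a,b)$ be the infimum of $s+\eta_1+\eta_2$ over $s,\eta_1,\eta_2\ge0$ such that some $g\in\mathcal E(a,b)$ satisfies
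$$\big||p-q|-g(p,q)\big|\le s+\eta_1p+\eta_2q\qquad(p,q\ge0). \tag{4}$$

**Lemma 5.** *Put $\gamma=\sqrt{1/a+1/b}$. The function $D$ is nonincreasing in each argument, and $D(a,b)\le hD(ha,hb)$ for $h\ge1$. Moreover,*
$$1-C/\gamma\le D(a,b)\le1,\qquad|D(a,b)-\beta\gamma|\le C\gamma^{4/3},\qquad D(a,b)\asymp1\wedge\gamma .$$

**Theorem 3.** *As $S\to\infty$, uniformly over all positive integers $n,m$,*
$$R(S,n,m)=D\Big(\frac{n\ln S}S,\frac{m\ln S}S\Big)^2\Big(1+O\Big(\frac{\ln\ln S}{\ln S}\Big)\Big).$$
*In particular, $R(S,n,m)\sim\beta^2\sigma^2S/\ln S$ whenever $n\wedge m\gg S/\ln S$, which is the whole range where consistent estimation is possible.*

## IV. Comparison with Other Approaches

At uniform $P=Q$ with $n\wedge m\gg S$, the central limit theorem shows that the plug-in estimator has risk $(2/\pi+o(1))\sigma^2S$. Relative to this benchmark, the effective sample size enlargement of [2], [7] is therefore asymptotic to
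$$\frac{2\ln S}{\pi\beta^2}\approx8.11\ln S .$$
The logarithm is that of the alphabet size. This explains why the rate $S/(n\ln n)$ in [2] requires $\ln n\lesssim\ln S$.

Some questions remain. We do not determine the second-order term when $n\wedge m\lesssim S\ln^4S$, or for known $Q$ outside Theorem 1. The exponents 4 and 5 are not claimed to be optimal. Unlike the estimator in [2], ours use the value of $S$, and we do not analyze their running time.

## Appendix A. Auxiliary Lemmas

We use two classical facts [12, Thms. 6.2.4 and 11.1.2]. Suppose $F$ has exponential type at most $\tau$ in the closed upper half-plane and $|F|\le M$ on $\mathbb R$. Then
$$|F(z)|\le Me^{\tau\operatorname{Im}z}. \tag{5}$$
If $F$ is entire of that type, then also $|F'|\le\tau M$ on $\mathbb R$ (Bernstein's inequality).

With $\xi$ as in Construction 1, put $H_0(x)=\mathbb E|x+\xi|$ and $e_0(x)=|x|-H_0(x)$. Since $H_0''$ is twice the density of $\xi$, the function $H_0$ is even and entire of type $1/2$. On $\mathbb R$ we have $|H_0'|\le1$ and $|e_0(x)|\le C/(1+x^2)$.

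By (5) and Montel's theorem applied to $H-H_0$, the infimum defining $\beta$ is attained. Fix an even real minimizer $H$, and put
$$e_*(x)=|x|-H(x),\qquad G=H-H_0=e_0-e_* .$$
Part (a) below is an asymptotic form of an inequality of Duffin and Schaeffer.

**Lemma 6.** *(a) As $|y|\to\infty$, $|G(x+iy)|\le(\beta/2+o(1))e^{|y|}$ uniformly in $x$.*

*(b) There is an even signed measure $\mu$ with $|\mu|(\mathbb R)=1$ and $\int e_0\,d\mu=\beta$ that has the following two properties. Its Cauchy transform $M(z)=\int(z-x)^{-1}d\mu(x)$ satisfies*
$$|M(z)|\le(2+o(1))|z|^{-2}e^{-\operatorname{Im}z}\qquad\big(|z|\to\infty,\ \operatorname{Im}z\ge|z|^{1/7}\big). \tag{6}$$
*For piecewise continuous $F(w)=O(1/(1+w^2))$, as $h\to\infty$ and uniformly in $|x_1|\le Ch^6$,*
$$\frac1h\int F\Big(\frac{x-x_1}h\Big)x^2\,d|\mu|(x)\to\frac1\pi\int F. \tag{7}$$

Call a pair $(W,\phi)$ *admissible* if both functions are real and analytic on $|\operatorname{Im}w|\le17$, $W$ is even, $\phi$ is odd, $W(0)=1$, and $W,\phi'$ are bounded on that strip. Write
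$$A=We^{-i\phi},\qquad u(w)=\tanh\frac{\pi w}2,\qquad K_1=\frac{u'}2,\qquad K_0=\frac{K_1}{u^2}=\frac{\pi}{4\sinh^2(\pi w/2)} .$$
Direct integration gives $\int K_1=1$ and $\int\big(K_0-\frac1{\pi w^2}\big)=-1$. Also $|K_0(w+i)|=K_1(w)$ for real $w$.

**Lemma 7.** *(a) Some admissible pair has $2\phi'(0)>c_*-\epsilon$ and $A(i)=A'(i)=0$, and satisfies, for a constant $\rho<1$ and all real $w$,*
$$W\ge\tfrac12,\qquad1-W(w)\ge c(1\wedge w^2),\qquad|A(w+i)|^2\le4\rho\,(1-W(w)).$$

*(b) Some admissible pair has $2\phi'(0)>-c_*-\epsilon$ and $1/W$ bounded on the strip, and satisfies*
$$\int K_0(W-1)\le\tfrac12+\epsilon,\qquad u(w)^2|A(w+i)|^2\le\tfrac12W(w)\quad(w\in\mathbb R).$$

The remaining lemmas serve Theorem 3. Write $x=(p,q)$, $|x|=p+q$ and $\mathcal E_t=\mathcal E(tn,tm)$. Bounds on functions refer to $\mathbb R_+^2$.

**Lemma 8.** *For $0<\varepsilon\le1$ and $\gamma=\sqrt{1/a+1/b}$, some $g\in\mathcal E(a,b)$ satisfies*
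$$\big||p-q|-g\big|\le(\beta+C\varepsilon)\gamma\,\frac{\sqrt p+\sqrt q}2+\frac{C\gamma^2}{\varepsilon^2}.$$

**Lemma 9.** *Let $t,K\ge1$ and $s\ge\sigma^2$. If $g\in\mathcal E_t$ and $\big||p-q|-g\big|\le K(\sigma\sqrt{|x|}+s)$, then $\mathsf{Var}_x(\hat g)\le CK^2t^6e^t(\sigma^2|x|+s^2)$.*

**Lemma 10.** *Let $t\ge1$. Suppose a signed measure $\mu$ on $\mathbb R_+^2$, of total variation at most 1, annihilates the bounded members of $\mathcal E_t$. Then there is a positive measure $\varrho$ of mass at most 1 such that*
$$\int x_j\,d\varrho\le2\int x_j\,d|\mu|+Ct\sigma^2\quad(j=1,2),$$
*and the Poisson mixtures satisfy $|\mathbb P_\mu(k)|\le Cte^{-t/2}\,\mathbb P_\varrho(k)$ for every pair of counts $k$.*

## Appendix B. Proofs of Main Theorems

In Sections A and B, multiplying the sample sizes by $1+O(\delta)$ changes the denominator of the claimed risk by $O(\epsilon)$. We make such changes without renaming $n,m$, and let $\epsilon\downarrow0$ at the end. An additive error $\sigma T^C$ in root risk is negligible.

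### A. Upper bounds in Theorems 1 and 2

Split the Poisson data into a main sample and two pilots of relative size $\delta$. One pilot is reserved for Construction 1.

For $T^{-2}\le r\le C\sqrt S$, define $t(r)\in[T/4,2T]$ by $r\Delta(t)e^t=\Delta(T)e^T$. Then $t(r)=T-(1+O(1/T))\ln r$, and
$$\frac{\Delta(t(r))}{\Delta(T)}=1+\frac{\ln r}{2T}+O\Big(\frac{1+\ln^2r}{T^2}\Big). \tag{8}$$

*Theorem 2.* Let $\hat w_i$ be the pilot's plug-in estimate of $w_i=p_i/n+q_i/m$. It is a positive combination of independent Poisson variables, so its lower tail is sub-Gaussian with variance at most $w_i\sigma^4/\delta$. Put $a=\delta\sigma^2/S$ and $s_i^2=(\hat w_i+a)/(1-\delta)$. Then
$$\mathbb P(w_i>s_i^2)\le\exp\Big(-\frac{\delta(\delta w_i+a)^2}{2w_i\sigma^4}\Big)\le\exp\Big(-\frac{2\delta^3}{S\sigma^2}\Big).$$
Since $S\sigma^2T^4\to0$, we have $\delta^3/(S\sigma^2)\gg\ln(S/\sigma)$. Thus $w_i\le s_i^2$ for all $i$, except with probability at most $\sigma^2$.

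Condition on this pilot. Put $\bar s^2=\langle s^2\rangle$, $r_i=s_i/\bar s$ and $t_i=t(r_i\vee1)$. By (8) and $r\ln r\le(r-1)+(r-1)^2$,
$$r_i\frac{\Delta(t_i)}{\Delta(T)}\le\frac{1+r_i^2}2+\frac C{T^2}.$$
Hence (2) holds with $B=(1+C/T^2)S\bar s\Delta(T)$. Since $\mathbb E\sum_is_i^2=\sigma^2(1+\delta)/(1-\delta)$, Lemma 3 bounds the risk by $\beta^2\sigma^2S/(T+c_*-O(\epsilon))$. The argument includes $m=\infty$.

*Theorem 1.* Put $r_i=S\sqrt{q_i}/\Sigma_Q$. Then
$$\langle r\rangle=1,\qquad\langle r^2\rangle\le c_0^{-2},\qquad\mathsf H_Q=T-\langle r\ln r\rangle. \tag{9}$$
Let $a=\delta^2\Sigma_Q^2/(2S^2)$. By the Poisson tail bound, the pilot frequencies satisfy $|\hat p_i-p_i|\le\delta p_i+a$ for all $i$, except with probability $2Se^{-c\delta^2na}$. This is at most $\sigma^2$, because $n\gg ST^5$.

On that event, $\hat p_i>(1+\delta)q_i+a$ implies $p_i>q_i$. For such symbols use $X_i/n-q_i$, which has no bias and total variance at most $\sigma^2$. For the others,
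$$\sqrt{p_i/n}\le s_i:=(1+2\delta)\sigma\Sigma_Q\bar r_i/S,\qquad\bar r_i=r_i+\delta .$$
Thus (2) holds with $t_i=t(\bar r_i)$ and
$$B=(1+2\delta)\sigma\Sigma_Q\max\big\{\Delta(T),\langle\bar r\,\Delta(t(\bar r))\rangle\big\}.$$
By (8) and (9), $B^2\le\beta^2\sigma^2\Sigma_Q^2/(\mathsf H_Q+c_*-O(\epsilon))$. Lemma 3 completes the proof. ∎

### B. Lower bounds in Theorems 1 and 2

Define $r_i$ as in (9), taking $Q$ uniform for Theorem 2. If $r_i<\delta$, set $\theta_i=0$. For the other symbols $q_i/\sigma^2\gg T^3$, so Lemma 4 applies with $t_i=T-\ln r_i$ and gives a measure $\nu_i$.

Under hypothesis $\pm$, draw the $\theta_i$ independently from $|\nu_i|\pm\nu_i$, and define nonnegative vectors $\tilde P,\tilde Q$ by (3). Let $L_\pm$ be the two means of $\|\tilde P-\tilde Q\|_1=\sum_i\sigma\sqrt{q_i}|\theta_i|$, and put $d=(L_+-L_-)/2$.

Let $\ell_i=\mathbb P_{\nu_i}/\mathbb P_{|\nu_i|}$. Under $\bigotimes_i\mathbb P_{|\nu_i|}$ these variables are independent and centered, with $|\ell_i|\le1$. Lemma 4 and (9) give
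$$d\ge\frac{\beta\sigma\Sigma_Q}{\sqrt T}\Big(1+\frac{\langle r\ln r\rangle+1-c_*-O(\epsilon)}{2T}\Big),\qquad x:=\sum_i\mathbb E\ell_i^2\le\frac{1+2\epsilon}T. \tag{10}$$

Write the two likelihoods as $\prod_i(1\pm\ell_i)=\Lambda_0\pm\Lambda_1$. Orthogonality gives $\mathbb E\Lambda_1^2\le\sinh x$ and $\mathbb E(\Lambda_0-1)^2\le\cosh x-1$. Since $|\Lambda_1|\le\Lambda_0$, splitting at $\Lambda_0=1-x^{1/3}$ yields
$$\mathbb E\frac{\Lambda_1^2}{\Lambda_0}\le\frac{\sinh x}{1-x^{1/3}}+\frac{\cosh x-1}{x^{2/3}}=x+O(x^{4/3}).$$
The Bayes risk for estimating $L_\pm$ is $d^2(1-\mathbb E[\Lambda_1^2/\Lambda_0])$. By (10), it is at least
$$\frac{\beta^2\sigma^2\Sigma_Q^2}{\mathsf H_Q+c_*+O(\epsilon)}. \tag{11}$$

It remains to normalize, as in [2], [8]. The $\theta_i$ are independent, symmetric and $O(T^{3/2})$. So the masses of $\tilde P,\tilde Q$ differ from 1, and their distance differs from $L_\pm$, by $O(\sigma T^{3/2})$ in root mean square.

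Take the Poisson sizes to be $1+\delta$ times the required fixed sizes. Except with probability $O(\sigma^2T^5)$, they provide enough i.i.d. observations from the normalized vectors. An estimator with maximum risk $R$ therefore estimates $L_\pm$ with root mean squared error at most $\sqrt R+C\sigma T^{5/2}$. Comparison with (11) proves both lower bounds. ∎

### C. Proof of Theorem 3

Write $D=D(nT/S,mT/S)$, $\gamma=\sigma\sqrt{S/T}$ and $\omega=\ln T/T$. In this proof $\delta=1/T$.

It suffices to treat $\gamma\le T$. Indeed, if $\gamma>T$, then $D=1-O(1/T)$ and $R\le1$. Doubling both sample sizes until $T/2<\gamma\le T$ then gives the matching lower bound.

For $\gamma\le T$, Lemma 5 gives
$$\sigma\sqrt S\le CT^{3/2}D. \tag{12}$$
Additive errors $\sigma T^C$ are again negligible. By Lemma 5, so are changes of the sample sizes by factors $1+O(\delta)$.

Lemma 8 provides $g_0\in\mathcal E_1$ such that $r=|p-q|-g_0$ satisfies $|r|\le C(\sigma\sqrt{|x|}+\sigma^2)$. Put $\chi_z(x)=\operatorname{sinc}^2\sqrt{(p+q)/z}$. If $t\ge1$ and $z\ge t\sigma^2$, then
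$$\chi_z\mathcal E_t\subset\mathcal E_{t+3},\qquad0\le\chi_z\le1\wedge\frac z{|x|},\qquad|r|(1-\chi_z)\le\frac{C\sigma|x|}{\sqrt z}. \tag{13}$$
The first statement follows from $\chi_z\in\mathcal E_{1/t}$, and the last from $1-\chi_z\le1\wedge(|x|/z)$.

*Upper bound.* Take $t=T-18\ln T$ and $z=T^5/S$. By rescaling and Lemma 5, some $g\in\mathcal E_t$ satisfies (4) with $Ss+\eta_1+\eta_2\le(1+C\omega)D$. Set $g_1=g_0+\chi_z(g-g_0)$. Then
$$\big||p-q|-g_1\big|\le\chi_z(s+\eta_1p+\eta_2q)+(1-\chi_z)|r| .$$
By (12) and (13), the estimator $\sum_i\hat g_1(X_i,Y_i)$ has bias at most $(1+C\omega)D$. The right side above is also at most $C(\sigma\sqrt{|x|}+Dz)$. Lemma 9 therefore bounds the variance by
$$CT^6e^t(\sigma^2+SD^2z^2)\le CD^2/T^2 .$$

*Lower bound, step 1: relaxing the mass constraint.* Consider $S-1$ symbols with $\sum p_i\le1$ and $\sum q_i\le1$, observed with Poisson sizes $(1+2\delta)n$ and $(1+2\delta)m$. We claim that $F=\sum_ir(x_i)$ can be estimated with root mean squared error at most $\sqrt R+C\sigma T^{3/2}$.

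Pilots of sizes $\delta n,\delta m$ give estimates $\hat M_1,\hat M_2\in[0,1]$ of the two masses, with error at most $\sigma/\sqrt\delta$. Add a symbol with probabilities $(1-\hat M_1,1-\hat M_2)$ and simulate its counts. It contributes a known amount to the distance, and normalizing the vectors changes the distance by at most the sum of the two mass errors.

By Chebyshev's inequality, there are at least $n$ and $m$ observations except with probability $C\sigma^2/\delta^3$. Apply a minimax estimator and subtract the known contribution. Then subtract $\sum_i\hat g_0$, whose variance is at most $C\sigma^2T^3$ by Lemma 9. This proves the claim.

*Step 2: duality.* Take $t=T+12\ln T$. On continuous functions $\varphi=o(1+|x|)$, consider the seminorm
$$\|\varphi\|=\inf\{Ss+\eta_1+\eta_2:\ s,\eta_1,\eta_2\ge0,\ |\varphi|\le s+\eta_1p+\eta_2q\}.$$
By Lemma 5, $r$ has distance at least $(1-C\omega)D$ from the bounded members of $\mathcal E_{t+3}$. The Hahn–Banach theorem and the Riesz theorem, applied to $\varphi/(1+|x|)$, give a signed measure $\mu'$ annihilating those members, with
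$$S\int r\,d\mu'\ge(1-C\omega)D,\qquad\Big|S\int\varphi\,d\mu'\Big|\le\|\varphi\| .$$
Testing compactly supported $\varphi$ shows that $|\mu'|$ has mass at most 1 and both first moments at most $1/S$.

Put $\mu=\chi_z\mu'$ with $z=\delta^4$. By (13), $\mu$ annihilates the bounded members of $\mathcal E_t$, and
$$\int|x|^2d|\mu|\le2\delta^4/S,\qquad S\int r\,d\mu\ge(1-C\omega)D .$$
In particular $\mu$ has total mass zero. Letting $h\to0$ in $\sin^2(h\sqrt{x_j})/h^2$ shows that its first moments vanish too.

*Step 3: priors.* Take $\varrho$ from Lemma 10. Draw the $x_i$ independently from
$$(1-2\delta)(|\mu|\pm\mu)+T^{-7}\varrho,$$
with the remaining mass placed at the origin.

The first component contributes to $\sum p_i$ with mean at most $1-2\delta$ and variance $O(\delta^4)$. The second contributes with mean $O(\delta^3)$. The same holds for $\sum q_i$. By the inequalities of Chebyshev and Markov, the mass constraints fail with probability $O(\delta^2)$.

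By Lemma 10, the $\chi^2$-divergence between the two laws of one symbol's counts is at most $CT^7t^2e^{-t}\le C/(ST^3)$. So the two laws of the data are at total variation distance $O(\delta)$. The prior means $F_\pm$ of $F$ differ by $2d$, where $d\ge(1-C\omega)D$, and the prior variances are $O(\sigma^2T^3)$.

Project the estimator of step 1 onto $[F_-,F_+]$. Under either prior, its root mean squared distance from $F_\pm$ is at most $\sqrt R+C\sigma T^{3/2}+C\delta d$. The two-point bound forces one of these distances to be at least $(1-C\delta)d$. Hence $\sqrt R\ge(1-C\omega)D$. ∎

## Appendix C. Proofs of Main Lemmas

### A. Proof of Lemma 1

Unbiasedness is immediate from the definition. Expand $g-c$ about the true $(p,q)$, with Taylor coefficients $g_{jk}$. By orthogonality of complex monomials, the right side equals
$$\sum_{j,k}g_{jk}^2\,j!\,k!\,(p/n)^j(q/m)^k .$$
The unbiased estimators of the centered monomials are products of Charlier polynomials, which are orthogonal with the same squared norms (see [2, Appendix D]). Their series thus converges in $L^2$.

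For $p,q>0$, every other Poisson law has a square-integrable likelihood ratio. So the sum of the series is unbiased for $g-c$ everywhere, and it equals $\hat g-c$ by uniqueness. A parameter equal to zero is treated as known. ∎

### B. Proof of Lemma 2

Take $(W,\phi)$ from Lemma 7(a), and put
$$\tau=\sqrt t,\qquad\Phi(z)=\tau z+\phi(z/\tau)-\frac{\kappa z}{2\tau},\qquad\lambda=\Phi'(0).$$
Since $\lambda^2\ge t-\kappa+2\phi'(0)$, we have $\beta/\lambda\le(1-c/t)\Delta(t-\kappa)$.

Write $y=\operatorname{Im}z$. On $|y|\le16\tau$, both $\Phi'(z)$ and $\Phi(z)/z$ equal $\tau+O(1/\tau)$, and $\operatorname{Im}\Phi=\tau y+O(1)$. On this strip define $F=F_0+F_1$, where
$$F_0(z)=\frac z{\Phi(z)}H_0(\Phi(z)),\qquad F_1(z)=\frac{W(z/\tau)}\lambda G(\Phi(z)).$$
By (5) and $|(z/\Phi)'|\le C/(1+|\Phi|)$, we have $|F_0'|\le Ce^{\tau|y|/2}$ and $|F_1|+|F_1'|\le Ce^{\tau|y|}$. For real $\theta$,
$$|\theta|-F(\theta)=\frac a\lambda e_*(\Phi)+\Big(\frac\theta\Phi-\frac a\lambda\Big)e_0(\Phi).$$
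The bracket is even, vanishes at 0, and is $O(\theta^2/\tau^3)$. The error is therefore at most $a\beta/\lambda+O(\tau^{-5})$.

To obtain an entire function, let $f=F*K$, where
$$K(z)=\frac{\sin((2\tau+2)z)}{\pi z}\operatorname{sinc}^2z,\qquad\int K=1 .$$
Then $|f'(z)|\le C\tau e^{3\tau|y|}$ everywhere. In the identity $f(z)-F(z)=\int(F(\zeta)-F(z))K(z-\zeta)\,d\zeta$, split the first sine into exponentials and move the two contours to $\operatorname{Im}\zeta=\pm16\tau$. This gives $|f-F|\le Ce^{16t-18t}$ on $|y|\le7\tau$. The bias bound follows.

For the variance, take $c=F_0(\theta)$ in (1). The following pieces all have squared norm $O(e^{4t/5})$:

- the region $|y|>7\tau$;
- the terms $f-F$ and $F_0-c$ on $|y|\le7\tau$;
- the term $F_1$ on $|y|\le\tau/2$.

Put $A_\kappa(w)=A(w)e^{i\kappa w/2}$. On $\tau/2\le y\le7\tau$, Lemma 6(a) gives
$$|F_1(\theta+z)|\le\frac{\beta+o(1)}{2\lambda}e^{\tau y}\big|A_\kappa((\theta+z)/\tau)\big| ,$$
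and the lower half-plane contributes equally.

Substitute $z=i\tau+\zeta$, so that $e^{2\tau y-|z|^2}=e^{t-|\zeta|^2}$, and let $w=\theta/\tau$. Since $A_\kappa'(i)=0$ and $A_\kappa',A_\kappa''$ are bounded,
$$|A_\kappa(w+i+\zeta/\tau)|\le e^{-\kappa/2}|A(w+i)|+C(1\wedge|w|)\frac{|\zeta|}\tau+C\frac{|\zeta|^2}t .$$
Minkowski's inequality now yields
$$\sqrt{V_f(\theta)}\le\frac{\beta+o(1)}{\sqrt2\,\lambda}e^{(t-\kappa)/2}\Big(\big(2\sqrt\rho+o(1)\big)\sqrt{1-a}+\frac Ct\Big).$$
Square this and use $\rho<1$ to absorb the cross term. ∎

### C. Proof of Lemma 3

Put $a_i=W(\theta_i/\sqrt{t_i})$ and $\zeta=1-\sum_iv_ia_i\in[0,1]$. By (2), $v_i\le e^{-t_i}$ and $\sum_iv_i(1-a_i)\le\zeta$. Lemmas 1 and 2 give
$$B^{-2}\,\mathrm{MSE}(\hat L_0)\le(1-\zeta)^2+2\zeta+CT^{-2}=1+\zeta^2+CT^{-2},$$
$$B^{-2}\,\mathrm{MSE}(\hat L_2)\le(1-\zeta)^2+2e^{-2}\zeta+C/T\le1-\zeta/2+C/T .$$

The function $\tilde W$ has type at most $T^{2/5}$, is bounded by 1, and is within $CT^{-4/5}$ of $W$. So $\hat\zeta$ has bias $O(T^{-4/5})$ for $\zeta$. By Lemma 1 and Bernstein's inequality,
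$$\mathsf{Var}(\hat\zeta)\le\sum_iv_i^2\exp\Big(\frac{T^{4/5}}{\delta t_i}\Big)\le S^{-1/5}.$$
Thus $|\hat\zeta-\zeta|\le T^{-2/3}/2$ except with probability $O(T^{4/3}S^{-1/5})$. On that event, the selected estimator has conditional risk at most $B^2(1+CT^{-4/3})$. Off it, the conditional risk is at most $3B^2$. ∎

### D. Proof of Lemma 4

Take $\mu,M$ from Lemma 6 and $(W,\phi)$ from Lemma 7(b). With $w=z/t$, put
$$\Psi(z)=\frac{z+\phi(w)}{\sqrt t},\qquad U(z)=\pi w^2K_0(w)W(w).$$
These functions are analytic on $|\operatorname{Im}z|\le t$, and there $|U|\le C(1+|w|^2)e^{-\pi|\operatorname{Re}w|}$. On $\mathbb R$, $U$ is positive and $\Psi$ is increasing.

By averaging, choose $x_0\in[t^2,t^2+1]$ with
$$\int_{-t}^t\int\frac{d|\mu|(x)}{|x_0+iy-x|}\,dy\le Ct .$$
Let $\nu_0$ be the image under $\Psi$ of $U\mu$ restricted to $(-x_0,x_0)$. For $F$ analytic on the rectangle $|\operatorname{Re}z|\le x_0$, $|\operatorname{Im}z|\le t$, Cauchy's formula gives
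$$\int_{-x_0}^{x_0}F\,d\mu=\frac1{2\pi i}\oint F(z)M(z)\,dz. \tag{14}$$

*Mass.* Apply (7) with $h=t$ to $F=\pi K_0W-w^{-2}$. This gives
$$|\nu_0|(\mathbb R)\le1+\frac1t\Big(\int\Big(K_0W-\frac1{\pi w^2}\Big)+o(1)\Big)\le1-\frac{1-2\epsilon-o(1)}{2t}. \tag{15}$$

*Separation.* Put $U_1(x)=\sqrt t\,U(x)\Psi(x)/x$, so that $U_1(x)=1+\phi'(0)/t+O(x^2/t^2)$ on $\mathbb R$. Then
$$\sqrt t\int|\theta|\,d\nu_0=\int_{-x_0}^{x_0}(e_0+H_0)U_1\,d\mu=\beta\Big(1+\frac{\phi'(0)}t\Big)+O(t^{-2}). \tag{16}$$
Here we used that $x^2e_0(x)$ is bounded. The $H_0$ term is exponentially small by (6) and (14), because $H_0$ has type $1/2$.

*Likelihood ratios.* For real $\theta$ and complex $\zeta$, let $L=\mathbb P_\zeta/\mathbb P_\theta$, with the Poisson weights continued analytically. Direct summation gives
$$\mathbb E_\theta|L|^2=e^{I|\zeta-\theta|^2},\qquad\mathbb E_\theta L^2=e^{I(\zeta-\theta)^2},$$
where
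$$I=\frac\alpha{1+\alpha s\theta/q}+\frac{1-\alpha}{1-(1-\alpha)s\theta/q}.$$

Divide $(-x_0,x_0)$ into equal cells of length $h\sim t^{1/3}$. Let $tw_j$ be the endpoint of cell $j$ farthest from 0. For $x,x'$ in that cell, take $\theta=\Psi(x')$ and $\zeta=\Psi(x+it)$. Then $\operatorname{Re}(\zeta-\theta)=o(1)$. Also $I=1+o((1+|w_j|)/t)$, since $s/q=o(t^{-3/2})$. Hence $|\mathbb E_\theta L^2|\le1$, and for every complex $b$ with $|b|=1$,
$$\mathbb E_\theta(\operatorname{Re}bL)^2\le\tfrac12\exp\big(t+2\operatorname{Im}\phi(w_j+i)+o(1+|w_j|)\big). \tag{17}$$
These estimates are uniform over the cells.

*Divergence.* Apply (14) to $F(z)=\mathbb P_{\Psi(z)}(k)U(z)$. Let $m_j(k)$ be the contribution of the two conjugate horizontal segments over cell $j$. By (6), (17) and Minkowski's inequality, for every $x'$ in the cell,
$$\Big(\sum_k\frac{m_j(k)^2}{\mathbb P_{\Psi(x')}(k)}\Big)^{1/2}\le\frac{\sqrt2\,h}{t^2}e^{-t/2}K_1(w_j)|A(w_j+i)|\,e^{o(1+|w_j|)} .$$
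By (7), the cell has $U|\mu|$-mass at least $(1-o(1))ht^{-2}K_0(w_j)W(w_j)$.

Now use convexity and homogeneity of $(a,b)\mapsto a^2/b$, first across cells and then within each cell:
$$\sum_k\frac{(\sum_jm_j(k))^2}{\mathbb P_{|\nu_0|}(k)}\le\frac{2e^{-t}}t\sum_j\frac htK_1(w_j)\frac{u(w_j)^2|A(w_j+i)|^2}{W(w_j)}e^{o(1+|w_j|)}\le(1+o(1))\frac{e^{-t}}t .$$
The last step uses Lemma 7(b), $\int K_1=1$, and the exponential decay of $K_1$.

Compare each vertical side with the adjacent cell. On that side $|U|\le e^{-\pi t+o(t)}$ and $\mathbb E_\theta|L|^2\le e^{t+o(t)}$, while the cell has mass at least $e^{-\pi t-o(t)}$. Its contribution has squared norm at most $e^{(1-\pi+o(1))t}$, which is negligible.

*Centering.* The divergence bound and the Cauchy–Schwarz inequality give $\nu_0(\mathbb R)=O(e^{-t/2})$. Subtract from $\nu_0$ the multiple of $|\nu_0|$ that makes its total mass zero. This changes $|\nu_0|$ by a factor $1+O(e^{-t/2})$, and centering does not increase the second moment of $\mathbb P_{\nu_0}/\mathbb P_{|\nu_0|}$. Normalize the result and apply (15) and (16). ∎

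### E. Proof of Lemma 5

Monotonicity is clear. The scaling inequality follows by replacing $g$ with $hg(p/h,q/h)$. The choice $g=q$ gives $D\le1$.

*Large $\gamma$.* We may assume $a\le b$ and $a\le2/\gamma^2\le1$. Suppose (4) holds with $V=s+\eta_1+\eta_2\le1$, and put $F(p)=g(p,1)$. Then $|F(p)|\le2(1+p)$ for $p\ge0$.

Apply (5) to $aF(z^2/a)/(z+i)^2$ and then use Cauchy's estimate. This gives $|F''|\le Ca$ on $[0,1/a]$. With $h=a^{-1/2}$,
$$V\ge F(1)\ge(1-1/h)F(0)+F(h)/h-Cah\ge2-V-C\sqrt a .$$
Hence $V\ge1-C/\gamma$.

*Small $\gamma$.* Let $\gamma\le1$. Lemma 8 with $\varepsilon=\gamma^{1/3}$, together with $\sqrt p\le(1+p)/2$, gives $D\le\beta\gamma+C\gamma^{4/3}$.

Conversely, suppose (4) holds with value $V$, and put $\alpha=1/(a\gamma^2)$. The function
$$F(x)=\tfrac12g\big((1+\alpha x)^2,(1-(1-\alpha)x)^2\big)$$
has type at most $2/\gamma$, and $\big||x|-F(x)\big|\le\frac12V(1+|x|)^2+\frac12x^2$.

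Let $h=\gamma^{2/3}$ and $\chi=\operatorname{sinc}^2(x/h)$. The function $\chi F+(1-\chi)\gamma H_0(x/\gamma)$ has type at most $2/\gamma+2/h$. By the definition of $\beta$,
$$\frac\beta{2/\gamma+2/h}\le\frac V2(1+h)^2+\frac{h^2}2+\frac{C\gamma^3}{h^2}.$$
Thus $V\ge\beta\gamma-C\gamma^{4/3}$. Monotonicity now gives $D\asymp1\wedge\gamma$. ∎

## Appendix D. Proofs of Auxiliary Lemmas

### A. Proof of Lemma 6

(a) Let $\Pi_z$ denote the Poisson integral at $z$, with $y=\operatorname{Im}z>0$. For integers $j\ge1$, (5) gives $\Pi_z[G(x)e^{ijx}]=G(z)e^{ijz}$. This is $O(e^{-y})$ when $j\ge2$.

Let $F_N$ be the Fejér kernel with mean 1, and put $k(x)=(F_N(x)-F_N(x+\pi))/4$. Then $k$ equals $(1-1/N)\cos x$ plus higher harmonics, and $|k|$ has mean at most $1/2$. Since $|G|\le\beta+|e_0|$ on $\mathbb R$, uniformly in real $\vartheta$ and in $\operatorname{Re}z$,
$$(1-1/N)\operatorname{Re}\big(e^{i\vartheta}G(z)e^{iz}\big)=\Pi_z[G\,k(\cdot+\vartheta)]+o(1)\le\beta/2+o(1).$$
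Let $y\to\infty$ and then $N\to\infty$.

(b) The Hahn–Banach theorem in $C_0(\mathbb R)$ gives a measure $\mu$ of total variation at most 1 that annihilates the functions of type at most 1 in $C_0$ and has $\int e_0\,d\mu\ge\beta$. We may take $\mu$ even. It annihilates every bounded $F$ of type at most 1, because $F(hx)\operatorname{sinc}((1-h)x)\to F(x)$ boundedly as $h\uparrow1$.

Thus $\int e_*\,d\mu=\int e_0\,d\mu\ge\beta$. Equality must hold, so $|\mu|(\mathbb R)=1$ and $e_*\mu=\beta|\mu|$. Every nonzero point of the support is an extremum of $e_*$, so $xH'(x)=|x|$ on the support.

Put $\chi(x)=z^2/(z^2-x^2)$, $J=\int\chi\,d\mu$ and $I=\int|x|\chi\,d\mu$. If $F$ is even, of type at most 1, and $O(1+x^2)$ on $\mathbb R$, then $(F-F(z))\chi$ is entire and bounded on $\mathbb R$. Hence $\int F\chi\,d\mu=F(z)J$. Taking $F=xH'$ and $F=H$ gives
$$I=zH'(z)J,\qquad\beta\int\chi\,d|\mu|=I-H(z)J. \tag{18}$$

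Let $|z|\to\infty$ with $y\ge|z|^{1/8}$, and note that $|z^2-x^2|\ge y|z|$. Taking $F=\cos$ gives $|J|\le C|z|e^{-y}$. Taking $F=H_0$ gives
$$I=\beta+\int\frac{x^2e_0(x)}{z^2-x^2}\,d\mu+H_0(z)J=\beta+o(1/|z|).$$
By (18) and (5), it follows that $c|z|^{-2}\le|H'(z)e^{iz}|\le C$.

Now suppose $y\ge|z|^{1/7}$. The harmonic function $\ln|H'(\zeta)e^{i\zeta}|$ is $O(\ln|z|)$ on the disc of radius $y/2$ about $z$. Its gradient is therefore $o(1)$ on the disc of radius $y/4$. Consequently $H'(z-is)=H'(z)e^{-s(1+o(1))}$ for $0\le s\le y/4$.

Integrating in $s$, and using $|H(z-iy/4)|\le C|z|e^{3y/4}$, gives $H(z)/H'(z)\to i$. By (18), $z\int(1-\chi)\,d|\mu|\to i$. Taking imaginary parts and using evenness,
$$\int\frac{y\,x^2}{|x-z|^2}\,d|\mu|(x)\to1. \tag{19}$$
So the Poisson integrals of the rescaled positive measures in (7) converge to $1/\pi$ at every point of the upper half-plane. Weak compactness on the circle and uniqueness of the Poisson representation give (7).

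Finally let $F(x)=x^2e^{-ix}$. Removing the two poles of $F(x)/((x-z)(x-\bar z))$ leaves a bounded function of type at most 1. Hence
$$\int\frac{F(x)}{|x-z|^2}\,d\mu=-\frac{F(z)M(z)-F(\bar z)\overline{M(z)}}{2iy}.$$
Together with (19), this gives $|z|^2|M(z)|\sinh y\le1+o(1)$, which is (6). ∎

### B. Proof of Lemma 7

Put $a_*=2/(2+u^2)$. Since $K_1\,dw=du/2$, integration by parts gives
$$\int\big(2K_0\ln a_*+K_1\ln(4(1-a_*))\big)dw=\int_0^1\Big(\ln(2u^2)-\Big(1+\frac2{u^2}\Big)\ln\Big(1+\frac{u^2}2\Big)\Big)du=c_*. \tag{20}$$

*Choice of $W$.* For (a), let $W_1=\big((1+w^2)/(1+w^2/400)\big)^2$ and $v=\ln(a_*/W_1)$. For (b), let $W_1=1$ and $v=-\ln a_*$. With $k_h$ the centered Gaussian density of standard deviation $h$, set
$$W=W_1\exp\big(v*k_h-(v*k_h)(0)\big).$$
The function $v$ is even, and bounded together with all its derivatives. As $h\to0$, $\ln W$ therefore differs from $\ln a_*$ in (a), and from $-\ln a_*$ in (b), by $o(1)(1\wedge w^2)$. All conditions involving $W$ alone hold for small $h$.

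*Choice of $\phi$.* Let $\Omega=4\rho(1-W)$ in (a), and $\Omega=W/(2u^2)$ in (b). Put $\psi_0=\frac12\ln\Omega-\ln|W(\cdot+i)|$. This function is even and bounded below, with a logarithmic singularity at 0. Each truncation $\psi_0\wedge N$ is uniformly continuous.

For large $N$ and then small $h'$, the function $\psi=(\psi_0\wedge N)*k_{h'}-1/N$ satisfies $\psi\le\psi_0$, and $\int K_1(\psi_0-\psi)$ is as small as we wish.

Let $\phi$ be the odd primitive of $K_1*\psi$. The Fourier transform of $K_1$ is $\omega/\sinh\omega$, so
$$\operatorname{Im}\phi(w+i)=\frac12\int_{-1}^1\phi'(w+iy)\,dy=\psi(w).$$
The pair is admissible, and $|A(w+i)|^2\le\Omega(w)$.

*The value of $\phi'(0)$.* The function $\ln|A|$ is harmonic on $0<\operatorname{Im}w<1$. It is bounded there, apart from a logarithmic singularity at $i$ in case (a). The Poisson kernels of this strip at $iy$ are $\sin\pi y/(2(\cosh\pi w\mp\cos\pi y))$. Divide the Poisson formula by $y$ and let $y\downarrow0$ to obtain
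$$2\phi'(0)=\int\big(2K_0\ln W+K_1\ln|A(w+i)|^2\big)dw .$$
In (a), $\Omega$ approaches $4(1-a_*)$ as $h\to0$ and $\rho\uparrow1$. In (b), it approaches $1/(4(1-a_*))$. By (20), the integral can be made arbitrarily close to $c_*$ in (a) and to $-c_*$ in (b). ∎

### C. Proof of Lemma 8

Put $H_1=H_0+\operatorname{sinc}^2(\varepsilon x/2)\,G$ and $H_2(x)=H_0(\varepsilon x)/\varepsilon$. Their types are at most $1+\varepsilon$ and $\varepsilon/2$. The errors $e_j=|x|-H_j$ satisfy
$$|e_1|\le\beta+C\varepsilon,\qquad|xe_1(x)|\le C/\varepsilon,\qquad|e_2|\le C/\varepsilon .$$
With $x=v_1-v_2$ and $y=v_1+v_2$, define
$$F(v_1,v_2)=H_1(x)H_2(y)+H_2(x)H_1(y)-H_2(x)H_2(y).$$
This function is even in each $v_j$. Expanding the products,
$$|xy|-F=e_1(x)|y|+|x|e_1(y)+O(\varepsilon^{-2}).$$
For $v_1,v_2\ge0$ we have $|x|\le y$, so the error is at most $(\beta+C\varepsilon)y+C\varepsilon^{-2}$.

Take $g(p,q)=h^2F(\sqrt p/h,\sqrt q/h)$ with $h=(1+2\varepsilon)\gamma/2$. It lies in $\mathcal E(a,b)$ because $\sqrt{|p|}+\sqrt{|q|}\le\gamma\sqrt{a|p|+b|q|}$. ∎

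### D. Proof of Lemma 9

Fix $x$, and put $v^0=(\sqrt{np},\sqrt{mq})$ and $N=K(\sigma\sqrt{|x|}+s)$. The function $F(v)=g(v_1^2/n,v_2^2/m)-|p-q|$ satisfies $|F(v)|\le CN(1+\|v-v^0\|^2)$ on $\mathbb R^2$.

Restrict $F$ to the line $z\mapsto\operatorname{Re}v+z\operatorname{Im}v/\|\operatorname{Im}v\|$, divide by $(z+i)^2$, and apply (5). This gives
$$|F(v)|\le CN(1+\|v-v^0\|)^4e^{2\sqrt t\|\operatorname{Im}v\|}\qquad(v\in\mathbb C^2).$$
Suppose $v_j^2=(v_j^0)^2+Z_jv_j^0$ and $\operatorname{Re}v_j\ge0$. Then $|v_j-v_j^0|\le|Z_j|$. Also $2|\operatorname{Im}v_j|\le|Z_j|$, by the identity $|v^2-\lambda|^2=(|v|^2-\lambda)^2+4\lambda(\operatorname{Im}v)^2$. Lemma 1 now bounds the variance by
$$CN^2\,\mathbb E\big[(1+\|Z\|)^8e^{2\sqrt t\|Z\|}\big]\le CN^2t^6e^t. \qquad∎$$

### E. Proof of Lemma 10

Put $\tau=2\sqrt t$. Let $\tilde\mu$ be the image of $\mu$ under $(p,q)\mapsto(\pm\sqrt{np},\pm\sqrt{mq})$, with independent uniform signs. Its Fourier transform vanishes on $\|\omega\|\le\tau$, since $\cos(\omega_1\sqrt{np})\cos(\omega_2\sqrt{mq})\in\mathcal E_t$ for such $\omega$.

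Fix $k$ and let $F(v)=\prod_je^{-v_j^2}v_j^{2k_j}/k_j!$. Then $\mathbb P_\mu(k)=\int F\,d\tilde\mu$, and for complex $v$,
$$|F(v)|=e^{2\|\operatorname{Im}v\|^2}F(|v_1|,|v_2|). \tag{21}$$

Take a smooth $\psi$ supported in $[-1,1]^2$ whose integer translates sum to 1. Write $F=\sum_{l\in\mathbb Z^2}F_l$, where $\hat F_l(\omega)=\hat F(\omega)\psi(\tau\omega-l)$. Only terms with $\|l\|>\tau^2-2$ contribute to $\int F\,d\tilde\mu$.

For each such $l$, shift the contour defining $\hat F$ by $iy_l$, where $y_l=-\tau l/(4\|l\|)$. Then $F_l$ is the convolution of $F(\cdot+iy_l)$ with the kernel whose Fourier transform is $\psi(\tau\omega-l)e^{\omega\cdot y_l}$. Integration by parts bounds this kernel by $Ce^{-\|l\|/4}\tau^{-2}(1+\|v\|/\tau)^{-5}$. Hence
$$|F_l(v)|\le Ce^{-\|l\|/4}\,\mathbb E|F(v+\tau V+iy_l)| ,$$
where $V$ has density proportional to $(1+\|v\|)^{-5}$, so that $\mathbb E\|V\|^2<\infty$.

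The weights $e^{-\|l\|/4}$ of the contributing terms sum to at most $Cte^{-t}$, and $2\|y_l\|^2=t/2$. Draw $l$ proportionally to these weights, and let $\varrho$ be the image of $|\tilde\mu|$ under the random map
$$v\mapsto\big(|v_1+\tau V_1+iy_{l,1}|^2/n,\ |v_2+\tau V_2+iy_{l,2}|^2/m\big).$$
The pointwise bound follows from (21). The moment bound follows from $\mathbb E\|\tau V+iy_l\|^2\le Ct$. ∎
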